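\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\ini}{in}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Macaulay Constants and B\'ezout Bounds for $D$-Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kolchin asked how large the leading coefficient of the dimension polynomial of a system of partial differential equations can be. For linear systems, doubly exponential upper bounds are known, but a lower bound of this kind has been missing. We determine the order of growth. For equations of order $d$ in $n$ unknowns and solution sets of codimension $c$, the maximum is $(nd)^{2^{c-1}}$, up to factors depending only on $c$. The same holds for multiplicities of modules over a Weyl algebra, and it gives the maximal rank and length of a holonomic module. The upper bound is a difference of two Macaulay constants. The lower bound comes from small presentations of direct sums of polynomial rings. As an application, it is shown to be EXPSPACE-hard to decide whether a holonomic system has a nonzero solution.
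\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Dube}, Dub\'e bounded the degrees in a Gr\"obner basis by means of exact cone decompositions. Nagel \cite{Nagel} recently attached the Macaulay constants of such a decomposition to any graded module and showed that each of them controls one level of its local cohomology. Here we use these constants, again level by level, for a problem about differential equations: what replaces B\'ezout's inequality for $D$-modules?

Let $K$ be a field of characteristic zero. Consider the rings
\[
A_m=K[x_1,\ldots,x_m]\langle\pa_1,\ldots,\pa_m\rangle,\qquad
D_m=K(x_1,\ldots,x_m)\langle\pa_1,\ldots,\pa_m\rangle .
\]
In the Weyl algebra $A_m$, the \emph{degree} of an operator is its total degree in the $x_i$ and $\pa_i$. In $D_m$, it is its order. Let $R$ be one of these rings. A module $M=R^n/N\ne0$ has a Hilbert polynomial, and thus a codimension $c$ and a multiplicity $e(M)$ (see Definition~\ref{def:mult}). For $R=D_m$, the multiplicity is Kolchin's \emph{typical differential dimension}. Informally, the general solution of the system $N$ depends on $e(M)$ functions of $m-c$ variables. If $c=m$, then $e(M)$ is the holonomic rank, that is, the number of linearly independent solutions. We write
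\[
\mu_R(n,d,c)
\]
for the largest multiplicity of a module $R^n/N$ of codimension $c$, where $N$ is generated in degrees at most $d$. For ideals of a commutative polynomial ring, the corresponding number is $d^c$.

Kolchin \cite[Chapter IV, \S17]{Kolchin} proved the bound $nd$ in codimension one and conjectured the bound $n\binom{d+c-1}{c}$ in general. The equations $\pa_1^du=\pa_2^du=0$ violate this formula (see \cite{LS}), but they leave open whether some bound of degree $O(c)$ in $d$ holds. Grigoriev's weak B\'ezout inequality \cite{Gri} gives
\[
\mu_{D_m}(n,d,c)\le n\,(4m^2nd)^{2c\cdot4^{c-1}}.
\]
Kondratieva treated codimension two in \cite{Kon18}. For graded ideals, she obtained in \cite{Kon20} sharp estimates in small codimension and an upper bound of order $d^{2^{c-1}}$ in general. Both of her papers point out that no doubly exponential lower bound is known. The ideals of Mayr and Meyer \cite{MM} do not provide one, since equations with constant coefficients obey the commutative B\'ezout inequality.

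Our main results (Theorems~\ref{thm:upper} and~\ref{thm:lower} and Corollary~\ref{cor:fixed}) close this gap.

\begin{thm*}
Let $R$ be $A_m$ or $D_m$. For all integers $n,d\ge1$ and $1\le c\le m$, one has
\[
\Big\lfloor \frac{nd}{9^{c+1}}\Big\rfloor^{2^{c-1}}\ \le\ \mu_R(n,d,c)\ \le\ \big(n(d+1)\big)^{2^{c-1}}.
\]
Furthermore, if $n$ and $d\ge4$ are fixed, then
\[
\log_2\log_2\mu_R(n,d,c)=c+O(c/\log c).
\]
\end{thm*}

Thus the exponent $c$ in B\'ezout's inequality has to be replaced by exactly $2^{c-1}$. We do not determine the optimal constant in front of $(nd)^{2^{c-1}}$. The main contribution is the lower bound. The upper bound extends Kondratieva's exponent from graded ideals to arbitrary submodules, and it improves Grigoriev's estimate.

The case $c=m$ deserves separate mention. It shows that the largest rank and the largest length of a holonomic module $A_m/I$, with $I$ generated in degrees at most $d$, both have order $d^{2^{m-1}}$ (see Corollary~\ref{cor:holonomic}). So holonomic ideals do not share the singly exponential behavior of zero-dimensional polynomial ideals. Even deciding whether $I=A_m$ is EXPSPACE-hard for them (see Theorem~\ref{thm:hard}).

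Section~\ref{sec:cones} recalls cone decompositions and estimates the Macaulay constants that we need. In Section~\ref{sec:upper}, we interpret a multiplicity as a number of cones and derive the upper bound.

The lower bound is proved in Section~\ref{sec:lower}. Its main step uses one new variable to replace a relation of degree $q^2$ by a few relations of degree at most $q$. In Section~\ref{sec:bounded}, this construction is adapted to operators of degree four, and we finish with the application to complexity.

\section{Background on Cone Decompositions}\label{sec:cones}

We collect the facts about cone decompositions that are used later. Only monomial cones are needed.

Let $S=F[z_0,\ldots,z_v]$ be a standard graded polynomial ring over a field $F$. We write $h_W$ for the Hilbert function of a graded vector space $W$. A \emph{cone} in a graded free $S$-module is a subspace $\nu F[X]$, where $\nu$ is a monomial and $X$ is a set of variables. Its \emph{degree} is $\deg\nu$ and its \emph{dimension} is $|X|$. A \emph{cone decomposition} of a subspace expresses it as a finite direct sum of cones. For example, if $X=\{y_1,\ldots,y_j\}$, then
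\begin{equation}\label{eq:fan}
\nu F[X]=\nu F\oplus\bigoplus_{i=1}^j y_i\nu F[y_1,\ldots,y_i].
\end{equation}
The right-hand side is the \emph{fan} of $\nu F[X]$.

\begin{definition}
A cone decomposition is \emph{$q$-standard} if every cone $C$ of positive dimension in it has the following two properties: $\deg C\ge q$, and each integer $t$ with $q\le t\le\deg C$ is the degree of some cone of dimension at least $\dim C$. It is \emph{$q$-exact} if, in addition, the cones of positive dimension have distinct degrees.
\end{definition}

The next statement is due to Dub\'e \cite[Theorem 4.11, Sections 6 and 7]{Dube} and, for modules, to Liang \cite{Liang}. See also \cite[Lemma 16]{MR} and \cite[Section 2]{Nagel}.

\begin{prop}\label{prop:known}\mbox{}
\begin{itemize}
\item[(a)] The span of the monomials outside a monomial ideal of $S$ has a $0$-standard cone decomposition.
\item[(b)] Let $q'\le q$. By replacing a cone with its fan finitely often, any $q'$-standard decomposition can be made $q$-standard, and any $q$-standard decomposition can be made $q$-exact.
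\item[(c)] For any $q$-exact decomposition, there are integers $b_1\ge\cdots\ge b_{v+2}=q$ such that, for $j\ge1$, the cones of dimension $j$ have the degrees $b_{j+1},\ldots,b_j-1$, each occurring once.
\end{itemize}
\end{prop}

The integers $b_j$ are the \emph{Macaulay constants}. They depend only on $q$ and the Hilbert function. Their differences bound the number of cones in other decompositions, by the argument that Nagel uses for direct sums in \cite[Lemma 3.4(c)]{Nagel}.

\begin{lemma}\label{lem:count}
Let $W=W_1\oplus\cdots\oplus W_k$, where each $W_i$ is given with a $q_i$-standard decomposition and $q_i\le q$. Then $W$ has a $q$-exact decomposition. For each $j\ge1$, the given decompositions together contain at most $b_j-b_{j+1}$ cones of dimension $j$.
\end{lemma}

\begin{proof}
Make each decomposition $q$-standard. Their union is $q$-standard, and so it can be made $q$-exact. By \eqref{eq:fan}, the fan of a cone contains a cone of the same dimension. Hence no step decreases the number of cones of dimension $j$. At the end, this number is $b_j-b_{j+1}$.
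\end{proof}

We need these differences for just one Hilbert function, that of $(S/z_0^dS)^n$. The computation is similar to the one for complete intersections in \cite{MR}.

\begin{lemma}\label{lem:numbers}
Suppose $W$ has Hilbert series $n(1-T^d)/(1-T)^{v+1}$, where $n,d\ge1$. For $1\le k\le v$, let $a_k$ be the number of cones of dimension $v+1-k$ in a $d$-exact decomposition of $W$. Then $a_1=nd$, $a_2=\binom{n+1}{2}d^2$, and
\[
a_k\le 2\left(\frac{n(n+1)(d+1)^2}{4}\right)^{2^{k-2}}\qquad\text{for }k\ge2.
\]
If $n=1$, then $a_3=d^2(d+1)^2/2$.
\end{lemma}

\begin{proof}
Put $B_k=b_{v+1-k}$, so that $a_k=B_k-B_{k-1}$. There is no cone of dimension $v+1$, and hence $B_0=d$. We claim that the cones of dimension at most $v+1-k$ together have Hilbert series $Q_k(T)/(1-T)^{v+1-k}$, where $Q_k$ is a sum of powers $T^i$ with $0\le i<B_{k-1}$, repetitions being allowed. Comparing poles at $T=1$ then shows that the number of summands is $Q_k(1)=a_k$.

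The claim holds for $k=1$ with $Q_1=n(1+T+\cdots+T^{d-1})$. Removing the cones of dimension $v+1-k$ gives
\[
Q_{k+1}=\frac{Q_k-\sum_{j=B_{k-1}}^{B_k-1}T^j}{1-T}.
\]
Match the $a_k$ summands $T^i$ of $Q_k$ with the $a_k$ powers $T^j$. Each pair has $i<j$ and contributes $T^i+\cdots+T^{j-1}$. This proves the claim for $k+1$, together with
\begin{equation}\label{eq:recursion}
a_{k+1}=\sum_{j=B_{k-1}}^{B_k-1}j\;-\;Q_k'(1)\ \le\ \binom{B_k}{2}.
\end{equation}

We obtain $a_1=nd$ and $a_2=nd^2+\binom{nd}{2}-n\binom d2=\binom{n+1}{2}d^2$. If $n=1$, then $Q_2=Q_1^2$, and so $a_3=2d^3+\binom{d^2}{2}-d^2(d-1)=d^2(d+1)^2/2$.

Finally, \eqref{eq:recursion} gives $B_{k+1}\le\binom{B_k+1}{2}$. As $B_k\ge1$, it follows that
\[
\frac{B_{k+1}+1}{2}\le\Big(\frac{B_k+1}{2}\Big)^2 .
\]
Since $a_k\le B_k$ and $B_2+1=\binom{n+1}{2}d^2+(n+1)d+1\le\binom{n+1}{2}(d+1)^2$, the stated estimate follows.
\end{proof}

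\section{Macaulay Constants and Multiplicities}\label{sec:upper}

The goal of this section is the upper bound. Cone decompositions have been applied to rings of differential operators before, in order to bound Gr\"obner and Janet bases (see \cite{AL,CG}). We use them to count cones of one fixed dimension.

Throughout this section, $R$ is a ring with an exhaustive filtration $R_0\subset R_1\subset\cdots$ such that $R_0=F$ is a field and the associated graded ring is a standard graded polynomial ring $F[z_1,\ldots,z_v]$. We set $R_t=0$ for $t<0$. Modules and vector spaces are left modules and left vector spaces. Examples are $A_m$ with $v=2m$, the ring of differential operators over any field with $m$ commuting derivations with $v=m$, and the enveloping algebra of a Lie algebra of dimension $v$.

Fix a monomial order on $F[z_1,\ldots,z_v]^n$. The \emph{initial monomial} of a nonzero element of $R^n$ is the leading monomial of its symbol. For a subspace $V\subset R^n$, let $\ini(V)$ be the set of initial monomials of its nonzero elements. If $V$ is finite-dimensional, then $|\ini(V)|=\dim_FV$. If $V$ is a submodule, then $\ini(V)$ spans a monomial submodule.

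\begin{definition}\label{def:mult}
Let $M=R^n/N\neq0$. The dimension of $R_t^n/(N\cap R_t^n)$ is the number of monomials of degree at most $t$ outside $\ini(N)$. For $t\gg0$, it is a polynomial in $t$, whose leading term we write as $e\,t^\delta/\delta!$. The \emph{multiplicity} of $M$ is $e(M)=e$, and its \emph{codimension} is $v-\delta$.
\end{definition}

Both numbers depend only on the isomorphism class of $M$. Indeed, the filtrations defined by two finite generating sets contain each other after a shift.

\begin{thm}\label{thm:upper}
Suppose $N\subset R^n$ is generated by elements of $R_d^n$, where $d\ge1$, and $M=R^n/N$ has codimension $c\ge1$. Then
\[
e(M)\le a_c\le\big(n(d+1)\big)^{2^{c-1}},
\]
where $a_c$ is the difference of Macaulay constants considered in Lemma~\ref{lem:numbers}.
\end{thm}

\begin{proof}
The second inequality follows from Lemma~\ref{lem:numbers} because $n(n+1)/4\le n^2/2$.

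As $R$ is Noetherian, we can choose generators $f_1,\ldots,f_s\in R_d^n$ of $N$. Set
\[
N^{(t)}=R_{t-d}f_1+\cdots+R_{t-d}f_s\subset R_t^n .
\]
Let $U\subset S^n$ be spanned by the monomials $z_0^{t-\deg\nu}\nu$ with $t\ge0$ and $\nu\in\ini(N^{(t)})$. Since $R_1N^{(t)}\subset N^{(t+1)}$, this is a monomial submodule, say $U=J_1\oplus\cdots\oplus J_n$. It satisfies $h_U(t)=\dim_FN^{(t)}$. Moreover, $N$ is the union of the spaces $N^{(t)}$. Thus, for a monomial $\nu$ not involving $z_0$,
\begin{equation}\label{eq:dehom}
\nu\in\ini(N)\quad\Longleftrightarrow\quad z_0^k\nu\in U\ \text{ for all }k\gg0 .
\end{equation}
In particular, $c\ge1$ implies that every $J_j$ is nonzero.

We compute $h_U$ in a second way. Let $Z\subset R^s$ be the module of syzygies of $f_1,\ldots,f_s$, and let $I_1\oplus\cdots\oplus I_s\subset S^s$ be the submodule generated by $\ini(Z)$. The isomorphism $N^{(t)}\cong R_{t-d}^s/(Z\cap R_{t-d}^s)$ gives
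\[
\sum_{j=1}^n h_{S/J_j}(t)+\sum_{i=1}^s h_{S/I_i}(t-d)=n\,h_S(t)\qquad\text{for all }t.
\]
Comparing the coefficients of $t^v$ for $t\gg0$, we see that exactly $n$ of the ideals $I_i$ are zero. Hence
\[
W=\bigoplus_{j=1}^n S/J_j\ \oplus\ \bigoplus_{I_i\ne0}(S/I_i)(-d)
\]
has Hilbert series $n(1-T^d)/(1-T)^{v+1}$. Identify each summand with the span of its standard monomials. By Proposition~\ref{prop:known}(a), the summands of the first kind have $0$-standard decompositions, and those of the second kind have $d$-standard decompositions. By Lemma~\ref{lem:count}, these decompositions contain at most $a_c$ cones of dimension $v+1-c$.

It remains to find $e(M)$ such cones. In the chosen decomposition of $S^n/U$, consider the cones whose variable set contains $z_0$, and put $z_0=1$ in each of them. Let $\nu$ be a monomial not involving $z_0$, and let $k\gg0$. Then $z_0^k\nu$ lies in one of the selected cones if and only if $\nu$ lies in its image, and $z_0^k\nu$ lies in none of the remaining cones. So, by \eqref{eq:dehom}, the images partition the monomials outside $\ini(N)$. Counting monomials of degree at most $t$ shows that exactly $e(M)$ of the images have dimension $v-c$. They come from cones of dimension $v+1-c$, as required.
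\end{proof}

\begin{remark}
(i) The module $S^n/U$ may have components of smaller codimension than $M$, supported on $z_0=0$. In that case its multiplicity does not bound $e(M)$. Counting cones avoids this difficulty, which does not arise for graded ideals.

(ii) The theorem also applies to many nonlinear systems. Let $\mathfrak p$ be a prime component of a system $\Sigma$ of algebraic differential equations of order at most $d$ in $n$ unknowns, over a differential field $F$ of characteristic zero. Assume that $\mathfrak p$ agrees with the differential ideal generated by $\Sigma$ after localizing at $\mathfrak p$. If $L$ is the residue field of $\mathfrak p$, then $\Omega_{L/F}$ is the module over $L\langle\pa_1,\ldots,\pa_m\rangle$ defined by the linearized equations. Its Hilbert polynomial is the Kolchin polynomial of $\mathfrak p$ (see \cite{Johnson}). Hence, in codimension $c\ge1$, the typical differential dimension of $\mathfrak p$ is at most $a_c$. We do not treat other components. Computable bounds for them are given in \cite{LS}.
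\end{remark}

\section{Lower Bounds}\label{sec:lower}

We now show that the exponent in Theorem~\ref{thm:upper} cannot be lowered. The modules used for this are direct sums of copies of
\[
\cO_m=K[x_1,\ldots,x_m]=A_m/(A_m\pa_1+\cdots+A_m\pa_m).
\]
The task is to present such a sum with few generators and relations of small degree.

We regard a presentation of a module $M$ as a system of equations whose unknowns are the generators. Its set of solutions in a module $X$ is $\operatorname{Hom}(M,X)$. By Yoneda's lemma, two presentations define isomorphic modules if their solutions in every module $X$ correspond bijectively and naturally in $X$. All isomorphisms below are obtained in this way.

For an $A_m$-module $M$ and a new variable $y=x_{m+1}$, set $M[y]=M\otimes_KK[y]$. This is an $A_{m+1}$-module. One gets a presentation of it from a presentation of $M$ by adding the relation $\pa_yu=0$ for every generator $u$. Note that $\cO_m[y]=\cO_{m+1}$.

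We start with Taylor's formula, which in this form is the elementary part of Kashiwara's theorem (see \cite{Coutinho}).

\begin{lemma}\label{lem:taylor}
An element $w$ of a $K[y]\langle\pa_y\rangle$-module satisfies $\pa_y^Lw=0$ if and only if $w=\sum_{i=0}^{L-1}y^iw_i$ with $\pa_yw_i=0$. The coefficients $w_i$ are unique. They are given by $w_i=\pi_iw$, where
\[
\pi_i=\frac1{i!}\sum_{k=0}^{L-1-i}\frac{(-y)^k}{k!}\,\pa_y^{\,i+k}.
\]
\end{lemma}

\begin{proof}
If $\pa_yu=0$, then $\pa_y(y^ju)=jy^{j-1}u$. So every sum of the stated form is annihilated by $\pa_y^L$. Conversely, if $\pa_y^Lw=0$, subtract $y^{L-1}\pa_y^{L-1}w/(L-1)!$ from $w$ and use induction on $L$. For $\pa_yu=0$ and $j<L$, the binomial theorem shows that $\pi_i(y^ju)$ equals $u$ if $j=i$ and is zero otherwise. This gives the formula and the uniqueness.
\end{proof}

In particular, $A_1/A_1\pa_1^L\cong\cO_1^L$. The lemma also shows that one equation for $w$ can encode many equations for its coefficients. We illustrate this in codimension three. No novelty is claimed in such small codimension (compare \cite{Kon20}).

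\begin{example}
Consider the equations $\pa_1^du=0$ and $(\pa_2^d-x_1\pa_3^d)u=0$. Write $u=\sum_{i<d}x_1^iu_i$ with $\pa_1u_i=0$, and put $P=\pa_2^d$ and $Q=\pa_3^d$. The second equation becomes
\[
Pu_0=0,\qquad Pu_i=Qu_{i-1}\quad(0<i<d),\qquad Qu_{d-1}=0 .
\]
These relations define a $K[P,Q]$-module with basis $\{Q^ju_i \mid i+j<d\}$. Since $K[\pa_2,\pa_3]$ is free of rank $d^2$ over $K[P,Q]$, the holonomic rank is $d^2\binom{d+1}{2}$. Together with Theorem~\ref{thm:upper}, this gives
\[
\tfrac12d^3(d+1)\le\mu_{D_3}(1,d,3)\le\tfrac12d^2(d+1)^2 .
\]
\end{example}

For larger codimension we need a construction that can be iterated. It is based on the geometric series.

\begin{lemma}\label{lem:series}
Let $P\in A_m$ and $q\ge1$, and put $y=x_{m+1}$. Let $a,b$ be elements of an $A_{m+1}$-module with $\pa_ya=\pa_yb=0$. Then the equations
\[
\pa_y^qw=0,\qquad (1-yP)\,w=a-y^qb
\]
have a solution $w$ if and only if $b=P^qa$. In this case, the only solution is $w=\sum_{i<q}y^iP^ia$.
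\end{lemma}

\begin{proof}
The first equation says that $w=\sum_{i<q}y^iw_i$ with $\pa_yw_i=0$. Since $P$ commutes with $y$, the second one then reads
\[
(w_0-a)+\sum_{i=1}^{q-1}y^i(w_i-Pw_{i-1})+y^q(b-Pw_{q-1})=0 .
\]
Since $P$ commutes with $\pa_y$, the expressions in parentheses are annihilated by $\pa_y$. By Lemma~\ref{lem:taylor}, the equation holds if and only if all of them vanish.
\end{proof}

\begin{definition}
A finite presentation of an $A_m$-module has \emph{exponent $L$} if its relations are divided into \emph{short} and \emph{long} ones as follows. A short relation has coefficients of degree at most one. A long relation has the form $z^La=b$, where $a$ and $b$ are generators and $z$ is one of $x_1,\ldots,x_m,\pa_1,\ldots,\pa_m$. We always include a generator that a short relation sets equal to zero, and we denote it by $0$.
\end{definition}

\begin{prop}\label{prop:root}
Suppose an $A_m$-module $M$ has a presentation of exponent $q^2$ with $g$ generators and $k$ long relations. Then $M[y]$ has a presentation of exponent $q$ with $g+3k$ generators and $3k$ long relations. All its generators are annihilated by $\pa_y^{q+1}$ in $M[y]$.
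\end{prop}

\begin{proof}
Add the short relation $\pa_yu=0$ for each generator $u$ of $M$. This presents $M[y]$. Now replace each long relation $z^{q^2}a=b$ by three new generators $w,w',b'$, the long relations
\[
\pa_y^qw=0,\qquad z^qw=w',\qquad y^qb=b',
\]
and the short relation $w-yw'=a-b'$. Apply Lemma~\ref{lem:series} with $P=z^q$. In any module, these four relations can be solved for $w,w',b'$ if and only if $z^{q^2}a=b$, and the solution is then unique. Hence the new presentation still defines $M[y]$. Finally, $w$ and $w'$ are annihilated by $\pa_y^q$, and $b'$ is annihilated by $\pa_y^{q+1}$.
\end{proof}

\begin{remark}
Repeated squaring of exponents is the idea behind the ideals of Mayr and Meyer \cite{MM}. Yap's refinement \cite{Yap} uses about two commuting variables for each squaring. In Proposition~\ref{prop:root}, the pair $y,\pa_y$ does this work and raises the codimension by only one. Moreover, the module is known exactly after each step, so no components of smaller codimension appear.
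\end{remark}

The next observation allows us to pass to a single unknown.

\begin{lemma}\label{lem:cyclic}
Suppose an $A_m$-module $M$ has a presentation with $g$ generators and relations of degree at most $r$. If $\pa_m^L$ annihilates all the generators, then $M\cong A_m/I$ for a left ideal $I$ generated in degrees at most $2gL+r$.
\end{lemma}

\begin{proof}
Put $y=x_m$. By Lemma~\ref{lem:taylor}, in any module the formula $u=\sum_{j<g}y^{jL}u_j$ defines a bijection between the tuples $(u_0,\ldots,u_{g-1})$ annihilated by $\pa_y^L$ and the elements $u$ annihilated by $\pa_y^{gL}$. Its inverse is
\[
u_j=\sum_{i<L}y^i\,\pi_{jL+i}\,u ,
\]
where the operators $\pi_k$ are formed with $gL$ in place of $L$. As $\deg\pi_k\le2gL-k$, the operator on the right has degree at most $2gL$. Substitute these expressions into the given relations and add the relation $\pa_y^{gL}u=0$.
\end{proof}

We can now prove the lower bound.

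\begin{thm}\label{thm:lower}
For all $n,d,c\ge1$, there is an integer $E\ge\lfloor nd/9^{c+1}\rfloor^{2^{c-1}}$, $E\ge 1$, such that the $A_c$-module $\cO_c^E$ has a presentation with $n$ generators and relations of degree at most $d$. Consequently, $\mu_R(n,d,c)\ge E$ if $m\ge c$ and $R$ is $A_m$ or $D_m$.
\end{thm}

\begin{proof}
Superfluous generators can be set equal to zero, so it suffices to use at most $n$ generators. If $nd<9^{c+1}$, take $E=1$. Assume from now on that $nd\ge9^{c+1}$.

For an integer $q\ge1$, put $E=q^{2^{c-1}}$. The relation $\pa_1^Ea=0$ gives a presentation of $\cO_1^E$ of exponent $E$, with the two generators $a$ and $0$. Applying Proposition~\ref{prop:root} $c-1$ times, we get a presentation of $\cO_c^E$ of exponent $q$. It has $3^{c-1}$ long relations and $2+\sum_{i=1}^{c-1}3^i\le3^c$ generators, all annihilated by $\pa_c^{q+1}$. We choose $q$ according to the size of $n$.

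Suppose $n\ge3^c$. Put $k=\lfloor n/3^c\rfloor$ and $q=kd$, so that $q\ge nd/(2\cdot3^c)$. Using $k-1$ additional generators, split each long relation into a chain of $k$ relations of degree $d$. The number of generators is then at most $3^c+3^{c-1}(k-1)\le n$.

Suppose $n<3^c$. Put $q=\lfloor nd/9^{c+1}\rfloor$, so that $1\le q\le d/3^{c+2}$. Lemma~\ref{lem:cyclic} gives a presentation with one generator and relations of degree at most
\[
2\cdot3^c(q+1)+q\le3^{c+2}q\le d .
\]

This proves the first assertion. Over $R$, the same generators and relations present
\[
R\otimes_{A_c}\cO_c^E\cong\big(R/(R\pa_1+\cdots+R\pa_c)\big)^E .
\]
This module has codimension $c$ and multiplicity $E$, and the relations have degree at most $d$ in $R$.
\end{proof}

Recall that a nonzero $A_m$-module is \emph{holonomic} if it is finitely generated of codimension $m$. Its length is then at most its multiplicity (see \cite{Coutinho}), and its \emph{holonomic rank} $\dim_{K(x)}D_m\otimes_{A_m}M$ is finite. The zero module counts as holonomic.

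\begin{cor}\label{cor:holonomic}
Consider the left ideals $I\subset A_m$ that are generated in degrees at most $d$ and have a holonomic quotient. For each of the following invariants, the maximum over all such $I$ lies between $\lfloor d/9^{m+1}\rfloor^{2^{m-1}}$ and $(d+1)^{2^{m-1}}$:
\begin{itemize}
\item[(a)] the length of $A_m/I$;
\item[(b)] the holonomic rank of $A_m/I$;
\item[(c)] the dimension of the space of polynomials annihilated by $I$.
\end{itemize}
\end{cor}

\begin{proof}
The module $\cO_m$ is simple with endomorphism ring $K$. Hence all three invariants equal $E$ for $\cO_m^E$, and (c) never exceeds (a). The upper bounds for (a) and (b) follow from Theorem~\ref{thm:upper} for $A_m$ and $D_m$, respectively.
\end{proof}

\begin{remark}
If $A_m/I\cong\cO_m^E$, then every Gr\"obner basis of $D_mI$, for any monomial order, contains an operator of order at least $E^{1/m}$. Indeed, it contains operators with leading monomials $\pa_1^{k_1},\ldots,\pa_m^{k_m}$, and $E\le k_1\cdots k_m$. Thus doubly exponential degree bounds, as in \cite{AL,CG}, are unavoidable even for systems of finite rank.
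\end{remark}

\section{Equations of Bounded Degree}\label{sec:bounded}

Theorem~\ref{thm:lower} gives no information if $nd<9^{c+1}$, because the number of long relations triples at each step. In this section we control this number at the cost of a few more variables.

\begin{lemma}\label{lem:merge}
Suppose an $A_m$-module $M$ has a presentation of exponent $L$ with $g$ generators and $k$ long relations. Then $M[y]$ has a presentation of exponent $L$ with at most $g+2k$ generators and at most $2m$ long relations.
\end{lemma}

\begin{proof}
Add the relation $\pa_yu=0$ for each generator $u$. Fix one of the $2m$ possible symbols $z$, and let $z^La_j=b_j$, $0\le j<p$, be the long relations involving $z$. By Lemma~\ref{lem:taylor}, they are equivalent to the single relation
\[
z^L\sum_{j<p}y^ja_j=\sum_{j<p}y^jb_j .
\]
By Horner's rule, each of the two sums can be made a generator by introducing at most $p$ new generators, each defined by a short relation.
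\end{proof}

\begin{prop}\label{prop:compress}
Let $\ell\ge9$. Suppose an $A_k$-module $M$ has a presentation of exponent $2^{2^\ell}$, and let $g$ bound $k$ and the numbers of generators and relations. Then
\[
M[x_{k+1},\ldots,x_m]\cong A_m/I
\]
for some $m$ and a left ideal $I$ generated in degrees at most four. For fixed $g$, one has $m=\ell+O(\ell/\log\ell)$. If $K=\Q$, generators of $I$ can be computed in time polynomial in $g$, $\ell$ and the size of the short relations.
\end{prop}

\begin{proof}
Put $s=\lfloor\frac12\log_3\ell\rfloor\ge1$. Apply Proposition~\ref{prop:root} $\ell$ times, and apply Lemma~\ref{lem:merge} after every $s$-th of these steps. This adds at most $\ell+\ell/s\le2\ell$ variables. At the start and after each use of Lemma~\ref{lem:merge}, there are at most $2(g+2\ell)$ long relations. So there are never more than $2\sqrt\ell\,(g+2\ell)$ of them. The final exponent is two, and we split each long relation into two short ones. The result is a presentation of a module $M'$, obtained from $M$ by adjoining variables, that has only short relations. Its generators $u_1,\ldots,u_G$ number $G=O(\ell^{3/2}(g+\ell))$.

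Choose $p=O(G^{1/3})$ with $\binom p3\ge G$. Take new variables $t_1,\ldots,t_p$ and distinct squarefree cubic monomials $t^{\alpha_1},\ldots,t^{\alpha_G}$. Impose on one unknown $u$ the relations
\begin{gather*}
\pa_t^\gamma u=0\quad(|\gamma|=4),\qquad \Big(\sum_{i=1}^pt_i\pa_{t_i}-3\Big)u=0,\\
\pa_t^\alpha u=0\quad(|\alpha|=3,\ \alpha\notin\{\alpha_1,\ldots,\alpha_G\}).
\end{gather*}
Apply Lemma~\ref{lem:taylor} to each $t_i$. It shows that the solutions in any module are exactly the sums $u=\sum_jt^{\alpha_j}u_j$ in which every $u_j$ is annihilated by all $\pa_{t_i}$, and that $u_j=\pa_t^{\alpha_j}u$. Now add the relations of $M'$, with $\pa_t^{\alpha_j}u$ substituted for $u_j$. This presents $M'[t_1,\ldots,t_p]$ with one generator and relations of degree at most four.

For fixed $g$ we have $p=O(\ell^{5/6})$, which gives the estimate for $m$. The construction uses polynomially many generators and relations. The intermediate exponents never have to be written down, and the new short relations have coefficients $0$ and $\pm1$. So it takes polynomial time.
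\end{proof}

This gives the second part of the theorem in the introduction.

\begin{cor}\label{cor:fixed}
Fix $n\ge1$ and $d\ge4$. If $m\ge c$ and $R$ is $A_m$ or $D_m$, then
\[
\log_2\log_2\mu_R(n,d,c)=c+O(c/\log c)\qquad\text{as }c\to\infty .
\]
\end{cor}

\begin{proof}
Theorem~\ref{thm:upper} bounds the left-hand side by $c+O(1)$. For the other direction, apply Proposition~\ref{prop:compress} to the presentation $\pa_1^Ea=0$ of $\cO_1^E$, where $E=2^{2^\ell}$. We can take $\ell\ge c-O(c/\log c)$ so that at most $c$ variables are used. After adjoining the missing variables, we have a cyclic presentation of $\cO_c^E$ with relations of degree at most four. Conclude as in Theorem~\ref{thm:lower}.
\end{proof}

Our last result concerns algorithms. Whether commutative polynomials over $\Q$ generate the unit ideal can be decided in polynomial space, and even in the counting hierarchy \cite{AGS}. For differential operators the question is much harder.

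We use deterministic machines with three counters. Every state other than the accepting one carries one of the following instructions:
\begin{itemize}
\item[(I)] increase counter $i$ and go to state $s'$;
\item[(T)] if counter $i$ is zero, go to state $s'$; otherwise decrease it and go to state $s''$.
\end{itemize}
Given such a machine and an integer $\ell\ge9$ in unary, start the machine with empty counters. It \emph{accepts} if it reaches the accepting state with empty counters while all counters stay below $2^{2^\ell}$. Deciding acceptance is EXPSPACE-hard under polynomial-time reductions. This follows from the simulation of Turing machines in \cite{FMR}, and it is also the starting point of \cite{MM}.

\begin{thm}\label{thm:hard}
Let $K=\Q$. It is EXPSPACE-hard to decide, given $m$ and generators of degree at most four of a left ideal $I\subset A_m$, whether $I=A_m$. This remains true under the promise that $A_m/I$ is either zero or isomorphic to $\cO_m$. In particular, it is EXPSPACE-hard to compute the rank of a holonomic system or to decide whether it has a nonzero solution.
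\end{thm}

\begin{proof}
Put $E=2^{2^\ell}$. We construct a presentation of exponent $E$, of size linear in that of the machine, of an $A_3$-module $M$ which is zero if the machine accepts and is $\cO_3$ otherwise. The theorem then follows from Proposition~\ref{prop:compress}.

For each state $s$, take a generator $W_s$ with $\pa_i^EW_s=0$ for $i=1,2,3$. By Lemma~\ref{lem:taylor}, a solution in a module $X$ has the form
\[
W_s=\sum_{\nu\in\{0,\ldots,E-1\}^3}\frac{x^\nu}{\nu!}\,w(s,\nu),
\]
where the $w(s,\nu)\in X$ are arbitrary elements annihilated by $\pa_1,\pa_2,\pa_3$. We view $(s,\nu)$ as a configuration of the machine and put $w(s,\nu)=0$ if some $\nu_i$ equals $E$.

For a state $s$ with instruction (I), impose $W_s=2\pa_iW_{s'}$. For a state $s$ with instruction (T), take new generators $V,H,H'$ and impose
\begin{gather*}
W_s-2W_{s'}=x_iV,\qquad\pa_i^EV=0,\\
\pa_iW_s-2W_{s''}=\pa_iH',\qquad x_i^EH=H',\qquad\pa_iH=0 .
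\end{gather*}
The first line can be solved for $V$ exactly if the coefficient of $x_i^0$ in $W_s-2W_{s'}$ vanishes. The second can be solved for $H,H'$ exactly if the coefficients of $x_i^0,\ldots,x_i^{E-2}$ in $\pa_iW_s-2W_{s''}$ vanish. In both cases the solution is unique. Altogether, these relations say that
\[
w(\gamma)=2\,w(\gamma')
\]
whenever $\gamma$ is a configuration with counters below $E$ and $\gamma'$ is its successor.

For the accepting state $f$, impose $\pa_iW_f=0$ for all $i$. So $w(f,\nu)=0$ for $\nu\ne0$. Put $\lambda=w(f,0)$. Since $2^k\ne1$ for $k\ge1$, the function $w$ vanishes on every cycle of configurations. Hence $w(\gamma)=2^k\lambda$ if $\gamma$ leads to $(f,0)$ in $k$ steps with all counters below $E$, and $w(\gamma)=0$ otherwise. Conversely, these values form a solution for every $\lambda\in X$ annihilated by $\pa_1,\pa_2,\pa_3$. Thus the relations so far present $\cO_3$.

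Finally, let $s_0$ be the initial state. Take new generators $V_1,V_2,V_3$ and impose
\[
W_{s_0}=x_1V_1+x_2V_2+x_3V_3,\qquad\pa_i^EV_i=0,\qquad\pa_jV_i=0\quad(j<i).
\]
Expanding successively in $x_1,x_2,x_3$ shows that these equations can be solved if and only if $w(s_0,0)=0$, and that the solution is then unique. If the machine accepts, this forces $\lambda=0$, and so $M=0$. Otherwise the condition holds automatically, and $M\cong\cO_3$.
\end{proof}

\end{document}
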